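# A short proof of the supercharacter realization of the Malvenuto–Reutenauer Hopf algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aliniaeifard and Thiem realized the Malvenuto–Reutenauer Hopf algebra on the superclass functions of the additive groups of strictly upper triangular matrices over a finite field. We give a short proof of their theorem, for the same groups and operations. The product and coproduct rules both follow from one lemma about leading zeros in the rows of a matrix. No supercharacter value or degree is computed.

## 1. Introduction

**Previous work.** The Hopf algebra of permutations, $\mathrm{FQSym}$, is due to Malvenuto and Reutenauer [MR]. Supercharacter theories were axiomatized by Diaconis and Isaacs [DI], and Aliniaeifard [Al] attached one to each sublattice of normal subgroups of a finite group.

Using that construction, Aliniaeifard and Thiem [AT, Corollary 4.8] realized $\mathrm{FQSym}$ on a tower of elementary abelian groups, with the supercharacters as its fundamental basis. Related realizations were later found for noncommutative symmetric functions [AT3] and quasisymmetric functions [JO].

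The only proof for $\mathrm{FQSym}$ that I know is the original one. It has five stages, numbered here as in the arXiv version of [AT]:

1. A formula for supercharacter values is imported from [AT2] and factored over matrix entries (Proposition 3.2 and Corollary 3.3).
2. An induction identifies a permutation from its inversion table (Lemma 4.1(a)).
3. An average over Borel subgroups is evaluated by cases, and the resulting powers of $(q-1)/q$ are matched with character degrees (Lemma 4.1(b)).
4. Two vanishing computations and an extremal argument determine which coproduct terms can survive (Lemma 4.4).
5. Another entrywise computation evaluates the surviving terms (Theorem 4.5).

**What is new.** The theorem is theirs, and the contribution here is the proof. We apply the operations to individual linear characters. A linear character is indexed by a matrix, and the leading zeros of its rows tell us which supercharacter contains it. The operation defining the product pads these rows. Our lemma says that *all the paddings that occur give constituents of the same supercharacter*. Both structure formulas then become averages of a constant. This removes stages 1, 3, 4 and 5, and replaces stage 2 by a direct count.

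Several ingredients have counterparts in [AT]. The expansion (3) below is deduced there from the value formula. The operation $\bowtie_A$ and its inversion table appear in their Lemma 4.1. The first equality in (7) is a form of an adjointness that they prove after the theorem, to study the dual algebra. Treating supercharacters as orbit sums is standard [DI].

No result of [AT], [AT2] or [Al] is assumed. We use only elementary character theory of finite abelian groups and the fact that $\mathrm{FQSym}$ is a Hopf algebra.

## 2. Definitions and statement

The definitions in this section are those of [AT], in compact notation.

### Permutations

Write permutations as words. Let $\ell=m+n$, let $A\subseteq[\ell]=\{1,\dots,\ell\}$ have $n$ elements, and put $A'=[\ell]\setminus A$. For $u\in S_m$ and $v\in S_n$, define two elements of $S_\ell$:

- $\operatorname{sh}_A(u,v)$ has the word $u$ in the positions $A'$, and the word $v$, with each letter increased by $m$, in the positions $A$.
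- $u\bowtie_A v$ is $u$ rewritten in the alphabet $A'$, followed by $v$ rewritten in the alphabet $A$. Both rewritings preserve the relative order of letters.

Inversion exchanges positions and letters, so

$$(u^{-1}\bowtie_A v^{-1})^{-1}=\operatorname{sh}_A(u,v).\tag{1}$$

By [MR], there is a connected graded Hopf algebra $\mathrm{FQSym}$ over $\mathbb C$ with basis $\{F_w: w\in S_\ell,\ \ell\ge0\}$ and

$$F_uF_v=\sum_{|A|=n}F_{\operatorname{sh}_A(u,v)},\qquad 
\Delta F_w=\sum_{(A,u,v):\ u\bowtie_Av=w}F_u\otimes F_v.\tag{2}$$

The second sum is the usual standardized deconcatenation. It has one term for each cut of $w$ into a prefix and a suffix, with $A$ the set of letters in the suffix.

The *inversion table* of $w\in S_\ell$ is $\iota(w)=(\iota_1(w),\dots,\iota_\ell(w))$, where $\iota_i(w)$ counts the letters larger than $i$ to the left of $i$. Inserting the letters $\ell,\ell-1,\dots,1$ in turn shows that $\iota$ is a bijection from $S_\ell$ to $\prod_i\{0,\dots,\ell-i\}$. Write $t\le w$ if $\iota_i(t)\le\iota_i(w)$ for all $i$.

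### Groups and supercharacters

Fix a finite field $\mathbb F_q$. Let $G_\ell=\mathfrak{ut}_\ell$ be the additive group of strictly upper triangular $\ell\times\ell$ matrices over $\mathbb F_q$. By *row $i$* of $x\in G_\ell$ we mean the word $(x_{i,i+1},\dots,x_{i,\ell})$, of length $\ell-i$.

For $w\in S_\ell$, let $N_w\le G_\ell$ consist of the matrices whose row $i$ is supported on its first $\iota_i(w)$ entries, for every $i$. These subgroups form a lattice under intersection and sum, and $N_t\subseteq N_w$ exactly when $t\le w$.

- The *superclass* of $w$ consists of the elements for which $N_w$ is the smallest lattice member containing them.
- The *supercharacter* $\chi^w$ is the sum of the irreducible characters for which $N_w$ is the largest lattice member contained in the kernel.

Let $\mathrm{scf}(G_\ell)$ be the space of complex functions constant on superclasses. The $\chi^w$ form a basis of it, as we check in §3.1. Put $\widehat\chi^{\,w}=\chi^w/\chi^w(0)$, and define a linear bijection $\star$ by

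$$\star\chi^w=\widehat\chi^{\,w^{-1}}.$$

Fix a nontrivial additive character $\vartheta$ of $\mathbb F_q$. The irreducible characters of $G_\ell$ are

$$\vartheta_x(g)=\vartheta\Big(\sum_{i<j}x_{ij}g_{ij}\Big),\qquad x\in G_\ell.$$

We use the same notation on coordinate subgroups. Writing $\mathbb E$ for a uniform average, the $\vartheta_x$ form an orthonormal basis for the inner product $\langle\varphi,\psi\rangle=\mathbb E_g\,\varphi(g)\overline{\psi(g)}$.

Let $B$ be the group of invertible upper triangular $\ell\times\ell$ matrices. An element $b=(b_1,\dots,b_\ell)\in B^\ell$ acts on $G_\ell$ by multiplying the full $i$th matrix row on the right by $b_i$. Define a linear map $\pi$ by

$$\pi(\vartheta_x)=\mathbb E_{b\in B^\ell}\,\vartheta_{xb}.$$

### The operations

Given $A$, put $c_i=\#\{j\in A':j>i\}$. Cut row $i$ into a *head*, its first $c_i$ entries, and a *tail*, its remaining $\#\{j\in A:j>i\}$ entries.

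The heads of the rows in $A'$ have lengths $m-1,\dots,0$, so they form the rows of an element of $G_m$. Likewise, the tails of the rows in $A$ form an element of $G_n$. Call the other two coordinate subgroups $L$ and $R$:

| | heads | tails |
|---|---|---|
| rows in $A'$ | $G_m$ | $R$ |
| rows in $A$ | $L$ | $G_n$ |

This identifies $G_\ell$ with $G_m\times G_n\times L\times R$. In [AT] the four factors are called $\mathfrak{ut}_A^\vee$, $\mathfrak{ut}_A$, $\mathfrak l_A$ and $\mathfrak r_A$.

Let $\mathrm{reg}$ and $\mathbf 1$ denote the regular and trivial characters of $\mathbb F_q^+$. Let $\rho$ be the product character of $R$ with factor $\mathrm{reg}-\mathbf 1$ at the first entry of each nonempty tail, and factor $\mathrm{reg}$ at every other entry. Put $f=\rho/\rho(0)$, a real-valued function.

For functions $\varphi$ on $G_m\times G_n$ and $\psi$ on $G_\ell$, *stretchflation* and *delapsing* are

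$$\operatorname{Stfl}_A(\varphi)=\pi(\varphi\otimes\mathbf 1_L\otimes f),\qquad
\operatorname{Dela}_A(\psi)(g,h)=\mathbb E_{a\in L,\,s\in R}\;f(s)\,\psi(g,h,a,s).$$

> **Theorem (Aliniaeifard–Thiem).** For every prime power $q$, the formulas
> $$\alpha\cdot\beta=\sum_{\substack{A\subseteq[m+n]\\|A|=n}}\star^{-1}\operatorname{Stfl}_A(\star\alpha\otimes\star\beta),\qquad \Delta\psi=\sum_{A\subseteq[\ell]}\operatorname{Dela}_A(\psi),$$
> for $\alpha,\beta,\psi$ of degrees $m,n,\ell$, make $\bigoplus_{\ell\ge0}\mathrm{scf}(G_\ell)$ a graded Hopf algebra. The linear map $\chi^w\mapsto F_w$ is a Hopf algebra isomorphism onto $\mathrm{FQSym}$.

*A notational point.* In [AT] both $\star$ and its inverse are written $\star$. The outer map is used there, in the proof of Theorem 4.3, as $\widehat\chi^{\,w}\mapsto\chi^{w^{-1}}$. That is our $\star^{-1}$.

## 3. Proof

### 3.1. Leading zeros

For $x\in G_\ell$, define $\lambda(x)\in S_\ell$ by

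$$\iota_i(\lambda(x))=\text{the number of leading zeros in row $i$ of $x$}.$$

For a zero row this number is its length. Clearly $\lambda$ is onto.

The character $\vartheta_x$ is trivial on $N_w$ exactly when each row $i$ of $x$ begins with at least $\iota_i(w)$ zeros, that is, when $w\le\lambda(x)$. So the definition of $\chi^w$ reads

$$\chi^w=\sum_{\lambda(x)=w}\vartheta_x,\qquad \widehat\chi^{\,w}=\mathbb E_{\lambda(x)=w}\,\vartheta_x.\tag{3}$$

In particular, the $\chi^w$ are linearly independent. The sum $\sum_{t\ge w}\chi^t$ of all irreducible characters trivial on $N_w$ is a nonzero multiple of the indicator of $N_w$. That indicator is the sum of the superclass indicators over $t\le w$. By triangularity, the $\chi^w$ form a basis of $\mathrm{scf}(G_\ell)$.

The $B$-orbit of the $j$th unit row vector is the set of possible $j$th rows of elements of $B$. These are the vectors whose first nonzero entry is in position $j$. Hence the $B^\ell$-orbits on $G_\ell$ are the fibres of $\lambda$, and

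$$\pi(\vartheta_x)=\widehat\chi^{\,\lambda(x)}.\tag{4}$$

### 3.2. The padding lemma

Fix $A$. Let $R^\circ$ be the set of $r\in R$ in which every nonempty tail, in a row of $A'$, begins with a nonzero entry. Since $\mathrm{reg}$ is the sum of all linear characters of $\mathbb F_q^+$, we have $\rho=\sum_{r\in R^\circ}\vartheta_r$. Thus, for $y\in G_m$ and $z\in G_n$,

$$\vartheta_y\otimes\vartheta_z\otimes\mathbf 1_L\otimes f=\mathbb E_{r\in R^\circ}\,\vartheta_{(y,z,0,r)}.\tag{5}$$

**Lemma.** *For all $y\in G_m$, $z\in G_n$ and $r\in R^\circ$,*
$$\lambda(y,z,0,r)=\lambda(y)\bowtie_A\lambda(z).$$

*Proof.* Put $u=\lambda(y)$, $v=\lambda(z)$ and $w=u\bowtie_Av$. We check that row $i$ of $(y,z,0,r)$ has $\iota_i(w)$ leading zeros.

Suppose $i$ is the $k$th smallest element of $A'$. Then row $i$ is row $k$ of $y$, followed by a word that is empty or begins with a nonzero entry. It has $\iota_k(u)$ leading zeros. In $w$ only letters of $A'$ precede $i$, so $\iota_i(w)=\iota_k(u)$.

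Suppose $i$ is the $k$th smallest element of $A$. Then row $i$ is $c_i$ zeros followed by row $k$ of $z$. It has $c_i+\iota_k(v)$ leading zeros. In $w$ all letters of $A'$ precede $i$, and $c_i$ of them exceed $i$, so $\iota_i(w)=c_i+\iota_k(v)$. ∎

*Example.* Take $A=\{2,5\}\subseteq[5]$, $u=231$ and $v=12$. Write $\times$ for a nonzero entry, $*$ for an arbitrary entry, and a bar between head and tail. The four nonempty rows of $(y,z,0,r)$ are

$$(0\ 0\mid\times\ *),\qquad(0\ 0\mid\times),\qquad(\times\mid\times),\qquad(\ \mid\times).$$

The leading zeros give $(2,2,0,0,0)$, the inversion table of $u\bowtie_Av=34125$.

### 3.3. The product

By (5), (4) and the lemma,

$$\operatorname{Stfl}_A(\vartheta_y\otimes\vartheta_z)=\mathbb E_{r\in R^\circ}\,\widehat\chi^{\,\lambda(y,z,0,r)}=\widehat\chi^{\,\lambda(y)\bowtie_A\lambda(z)}.$$

Average over all $y,z$ with $\lambda(y)=u$ and $\lambda(z)=v$. By (3),

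$$\operatorname{Stfl}_A(\widehat\chi^{\,u}\otimes\widehat\chi^{\,v})=\widehat\chi^{\,u\bowtie_Av}.$$

Applying this to $u^{-1},v^{-1}$ and using (1) gives

$$\star^{-1}\operatorname{Stfl}_A(\star\chi^u\otimes\star\chi^v)=\chi^{\operatorname{sh}_A(u,v)}.\tag{6}$$

### 3.4. The coproduct

Since $f$ is real, the definition of delapsing and (5) give, for any function $\psi$ on $G_\ell$,

$$\langle\operatorname{Dela}_A\psi,\ \vartheta_y\otimes\vartheta_z\rangle
=\langle\psi,\ \vartheta_y\otimes\vartheta_z\otimes\mathbf 1_L\otimes f\rangle
=\mathbb E_{r\in R^\circ}\langle\psi,\vartheta_{(y,z,0,r)}\rangle.\tag{7}$$

Take $\psi=\chi^w$. By (3) and the lemma, every term of the last average is $1$ if $\lambda(y)\bowtie_A\lambda(z)=w$, and $0$ otherwise. This determines all coefficients of $\operatorname{Dela}_A\chi^w$ in the orthonormal basis $\vartheta_y\otimes\vartheta_z$. Grouping them by $u=\lambda(y)$ and $v=\lambda(z)$ gives

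$$\operatorname{Dela}_A\chi^w=\sum_{(u,v):\ u\bowtie_Av=w}\chi^u\otimes\chi^v.\tag{8}$$

In particular, $\operatorname{Dela}_A$ maps $\mathrm{scf}(G_\ell)$ into $\mathrm{scf}(G_m)\otimes\mathrm{scf}(G_n)$.

Summing (6) and (8) over $A$ gives exactly the rules (2). So the graded linear bijection $\chi^w\mapsto F_w$ preserves product and coproduct. It also preserves the unit and counit, which are the inclusion of and projection onto degree zero. The Hopf algebra axioms and the antipode therefore transfer from $\mathrm{FQSym}$. This proves the theorem. ∎

## 4. Two by-products

Neither of these is needed for the theorem.

**Delapsing comes from an ordinary exact functor.** Fix any one $r\in R^\circ$. For a finite-dimensional complex $G_\ell$-module $V$, let $D(V)$ be the subspace on which $L$ acts trivially and $R$ acts by $\vartheta_r$. This defines an exact functor to $(G_m\times G_n)$-modules.

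*If the character $\psi$ of $V$ is a superclass function, then $D(V)$ has character $\operatorname{Dela}_A\psi$.* Indeed, the multiplicity of $\vartheta_y\otimes\vartheta_z$ in $D(V)$ is $\langle\psi,\vartheta_{(y,z,0,r)}\rangle$. By (3) and the lemma this is independent of $r\in R^\circ$, so it equals the average in (7).

**The coproduct of permutation characters.** We also recover [AT, Theorem 5.2], which is proved there by a separate character computation. Put $\bar\chi^w=\operatorname{Ind}_{N_w}^{G_\ell}\mathbf 1=\sum_{t\ge w}\chi^t$. By (8),

$$\operatorname{Dela}_A\bar\chi^w=\sum_{u\bowtie_Av\,\ge\, w}\chi^u\otimes\chi^v.$$

By the inversion counts in the proof of the lemma, the condition $u\bowtie_Av\ge w$ splits into two componentwise conditions:

$$\iota(u)\ge\big(\iota_i(w)\big)_{i\in A'},\qquad \iota(v)\ge\big(\max\{0,\iota_i(w)-c_i\}\big)_{i\in A}.$$

The second sequence is always the inversion table of some $v_A\in S_n$, because $\iota_i(w)-c_i\le\#\{j\in A:j>i\}$. The first condition has a solution exactly when its right side is the inversion table of some $u_A\in S_m$. Hence

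$$\Delta\bar\chi^w=\sum_{A:\ u_A\text{ exists}}\bar\chi^{u_A}\otimes\bar\chi^{v_A}.$$
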